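\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title{On the first sign change of $\pi(x;q,1)-\pi(x;q,b)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11N13, 11M26, 42A75}
\keywords{Prime number races; Skewes numbers; Dirichlet $L$-functions;
almost periods; Chang's lemma.}

\begin{abstract}
Assuming the Generalized Riemann Hypothesis, we show that for large $q$ and every
reduced class $b\not\equiv1\pmod q$ the difference $\pi(x;q,1)-\pi(x;q,b)$
changes sign at some $x$ with
\[
\log\log x\leq\min\left\{(r+\nu)^{2+\varepsilon}(\log q)^{3+\varepsilon},\;
\varphi(q)(\log q)^{1+\varepsilon}\right\}.
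\]
Here $r=q^{o(1)}$ is the number of square roots of $1$ modulo $q$, and $\nu$,
which is expected to vanish, counts the zeros of the $L$-functions modulo $q$
within $\exp(-\log^{3}q)$ of the central point. The previous bound under the same
hypothesis was $q^{170}+e^{18r}$. No linear independence of zeros is assumed.
\end{abstract}

\maketitle

\section{Introduction}

For distinct reduced residue classes $a,b$ modulo $q$, let $S(q;a,b)$ be the least
$X$ such that $\pi(x;q,a)-\pi(x;q,b)$ takes both a positive and a negative value
in $[1,X]$, with $S(q;a,b)=\infty$ if there is no such $X$. We write $r(q)$ for the
number of solutions of $n^{2}\equiv1\pmod q$. By GRH we mean the Riemann Hypothesis
for the Dirichlet $L$-functions modulo $q$. Let $\Gamma_{q}$ be the multiset of
ordinates of the non-trivial zeros of all $L(s,\chi)$ with $\chi\neq\chi_{0}$
modulo $q$, and let $\nu(q,\delta)$ be the number of elements of $\Gamma_{q}$ in
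$[-\delta,\delta]$. We prove the following estimate.

\begin{thm}\label{thm:main}
Let $0<\varepsilon<1$ and $q\geq q_{0}(\varepsilon)$, and assume GRH. Put $r=r(q)$ and
$\nu=\nu\bigl(q,\exp(-\log^{3}q)\bigr)$. Then for every reduced class
$b\not\equiv1\pmod q$ we have
\begin{equation}\label{eq:first-bound}
\log\log S(q;1,b)\leq(r+\nu)^{2+\varepsilon}(\log q)^{3+\varepsilon}
\end{equation}
and
\begin{equation}\label{eq:second-bound}
\log\log S(q;1,b)\leq\varphi(q)(\log q)^{1+\varepsilon}.
\end{equation}
\end{thm}

We always have $r(q)=q^{o(1)}$, and one expects that $\nu=0$ for all large $q$.
The right-hand side of \eqref{eq:first-bound} is $q^{o(1)}$ as soon as
$\nu=q^{o(1)}$. It is $O((\log q)^{3+\varepsilon})$ if $\nu$ and the number of prime
factors of $q$ are bounded.

Littlewood \cite{Littlewood} showed in 1914 that the races modulo $3$ and $4$ change
leader infinitely often. The question of where the first change occurs for a general
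modulus belongs to the programme of Knapowski and Tur\'an \cite{KT} from 1962. They
treated the pairs $(1,b)$ when the $L$-functions have no zeros near the real segment
$(0,1)$, with bounds given by towers of exponentials. Kaczorowski \cite{Kaczorowski}
proved under GRH alone that the class $1$ is ahead of all the others on a set of
positive lower density, and behind all of them on another such set. Schlage-Puchta
\cite{SP} obtained a quantitative version. His theorem concerns all classes $b$ at
once, and for large $q$ it gives
\[
\log\log S(q;1,b)<q^{170}+e^{18r(q)}.
\]
As far as we know, this has remained the best bound under GRH even for a single $b$.
Bailleul \cite[Problem 7]{List} asked in 2024 for a bound on $S(q;a,b)$ growing as
slowly as possible with $q$. Bailleul, Hayani and Untrau \cite{BHU} have since
estimated such first sign changes under GRH together with an effective form of the
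conjecture that the ordinates are linearly independent. A proof of GRH has recently
been announced, see \cite{GRH}. We keep it as an explicit hypothesis.

Let us describe the argument. After smoothing, the normalized difference at $x=e^{t}$
equals, up to a bias of size $O(r)$, a real-valued sum
\begin{equation}\label{eq:f}
f(t)=\sum_{j=1}^{n}a_{j}e^{i\gamma_{j}t},\qquad a_{j}\in\mathbb{C},\quad
\gamma_{j}\in\mathbb{R},
\end{equation}
whose frequencies need not be distinct. For the pair $(1,b)$ the smoothing can be
chosen so that $f(0)$ is large and has a prescribed sign. Following Littlewood and
Ingham \cite{Ingham36}, one then uses Dirichlet's approximation theorem to find a large
$\tau$ with $f(\tau)$ close to $f(0)$. About $\varphi(q)\log q$ frequencies have to be
controlled, and this is the source of \eqref{eq:second-bound}.

To obtain \eqref{eq:first-bound} we show that, as long as the race has not changed
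leader, a much smaller set of frequencies is enough. For $\sigma>0$ put
\[
M_{\sigma}(g)=\sigma\int_{0}^{\infty}g(t)e^{-\sigma t}\,dt,
\]
and for $f$ as in \eqref{eq:f} let
\begin{equation}\label{eq:m}
m(\xi)=M_{\sigma}\bigl(f(t)e^{-i\xi t}\bigr)
=\sum_{j=1}^{n}\frac{\sigma a_{j}}{\sigma+i(\xi-\gamma_{j})},\qquad\xi\in\mathbb{R}.
\end{equation}
The absence of sign changes bounds $f$ from one side, and this gives
$M_{\sigma}(|f|)\ll r+\nu$. Two facts allow us to exploit such a bound:
\begin{itemize}
\item[$(i)$] the numbers $\xi$ at which $m(\xi)$ is large lie close to combinations,
with coefficients $0,\pm1$, of a few of them (Lemma~\ref{lem:chang});
\item[$(ii)$] a cluster of nearly equal frequencies which contributes substantially to
$f(0)$ produces a large value of $m$, whatever the spacing inside the cluster
(Lemma~\ref{lem:rational}).
\end{itemize}
The first is a version of Chang's lemma \cite{Chang} from additive combinatorics. The
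second spares us any assumption on the multiplicities of the zeros or the gaps between
them. They combine into a general statement about exponential sums, in which we write
\[
N(T)=\#\{j:|\gamma_{j}|\leq T\},\qquad R(T)=\sum_{|\gamma_{j}|>T}|a_{j}|.
\]

\begin{prop}\label{prop:recurrence}
Let $f$ be a real-valued sum \eqref{eq:f}. Suppose that the positive numbers
$B,K,\eta,\sigma$ satisfy
\[
\sum_{j=1}^{n}|a_{j}|\leq B,\qquad M_{\sigma}(|f|)\leq K,\qquad
2n\sigma B\leq\eta\leq B,
\]
and let $d$ be the least integer greater than $8(K/\eta)^{2}\log(8B/\eta)$. Then there
is a set $\Xi$ of fewer than $d$ real numbers such that, for all $T\geq0$ and
$\tau\in\mathbb{R}$,
\begin{equation}\label{eq:recurrence}
|f(\tau)-f(0)|\leq4\eta N(T+1)+2R(T)+B\sum_{\xi\in\Xi}|e^{i\xi\tau}-1|
+B\sigma|\tau|\Bigl(2^{d}+\frac{2nB}{\eta}\Bigr).
\end{equation}
\end{prop}

In our application $\eta$ is a little smaller than $1/\log q$, so that $d$ is roughly
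$(r+\nu)^{2}\log^{3}q$. The principle that a one-sided bound forces linear relations
among the zeros goes back to Ingham \cite{Ingham42}, and relations with small
coefficients were obtained in \cite{Bateman}. Here we bound the number of generators and
then use the relations to shorten the search for $\tau$.

The class $1$ is used only to produce a large value of $f(0)$. For a general pair
$(a,b)$ it is not known that $S(q;a,b)$ is finite, and we do not settle that question.
What our method gives for such pairs is a bound under an independence condition on a
small set of zeros. Call real numbers $\xi_{1},\dotsc,\xi_{k}$
\emph{$\delta$-dissociated} if
\[
|\epsilon_{1}\xi_{1}+\dotsb+\epsilon_{k}\xi_{k}|\geq\delta
\qquad\text{for all non-zero }(\epsilon_{1},\dotsc,\epsilon_{k})\in\{-1,0,1\}^{k}.
\]

\begin{thm}\label{thm:general}
There is an absolute constant $C$ with the following property. Let $q$ be large, assume
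GRH, let $a,b$ be distinct reduced classes, and let $0<\delta\leq1$ satisfy
$\nu(q,\delta)=0$. Put $k=\lceil Cr(q)^{2}\log q\rceil$. Suppose that there are
$\delta$-dissociated numbers $\xi_{1},\dotsc,\xi_{k}\in[-1,1]$ and characters
$\chi_{1},\dotsc,\chi_{k}$ modulo $q$ such that, for every $l$,
\[
L(\tfrac12+i\xi_{l},\chi_{l})=0,\qquad|\chi_{l}(a)-\chi_{l}(b)|\geq1,
\]
and the multiset $\Gamma_{q}$ has only one element in $(\xi_{l}-\delta,\xi_{l}+\delta)$.
Then
\[
\log\log S(q;a,b)\ll r(q)^{2}\log q+\log(1/\delta).
\]
\end{thm}

For bounded $r(q)$ and $\delta=q^{-O(1)}$ this reads $S(q;a,b)\leq\exp(q^{O(1)})$. The
hypothesis excludes only relations among the $k$ chosen ordinates. By comparison, the
self-sufficient zeros of Martin and Ng \cite{MN} are required to be linearly independent
of all the remaining ones. We do not expect the bounds in either theorem to reflect the
true size of $S(q;a,b)$.

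\section{A sufficient condition for recurrence}

This section contains the proof of Proposition~\ref{prop:recurrence}. We begin with the
two facts mentioned above. The first is proved, like Chang's lemma itself, by the Riesz
product estimate behind Rudin's inequality \cite{Rudin}.

\begin{lem}\label{lem:chang}
Let $f$ be a real-valued sum \eqref{eq:f} with $\sum_{j}|a_{j}|\leq B$ and
$M_{\sigma}(|f|)\leq K$, and let $0<\eta\leq B$. If $\xi_{1},\dotsc,\xi_{k}$ are
$2^{k}\sigma$-dissociated and $|m(\xi_{l})|\geq\eta$ for every $l$, then
\[
k\leq8(K/\eta)^{2}\log(8B/\eta).
\]
\end{lem}

\begin{proof}
Put $\theta_{l}=\arg m(\xi_{l})$ and $X(t)=\sum_{l=1}^{k}\cos(\xi_{l}t+\theta_{l})$.
Since $f$ is real-valued,
\[
M_{\sigma}(fX)=\sum_{l=1}^{k}|m(\xi_{l})|\geq k\eta.
\]
For real $\lambda$ and $|y|\leq1$ convexity gives
$e^{\lambda y}\leq\cosh\lambda+y\sinh\lambda$. Hence
\[
e^{\lambda X(t)}\leq(\cosh\lambda)^{k}\prod_{l=1}^{k}
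\bigl(1+\tanh\lambda\,\cos(\xi_{l}t+\theta_{l})\bigr).
\]
The product expands as $1$ plus a combination of exponentials $e^{i\xi t}$ with
$|\xi|\geq2^{k}\sigma$, and the absolute values of the coefficients add up to less than
$2^{k}$. As $|M_{\sigma}(e^{i\xi t})|\leq\sigma/|\xi|$, we obtain
$M_{\sigma}(e^{\lambda X})\leq2e^{k\lambda^{2}/2}$. Taking $\lambda=\pm y/k$, where $y>0$,
we see that the set $\{t\geq0:|X(t)|>y\}$ has measure at most $4e^{-y^{2}/(2k)}$ with
respect to $\sigma e^{-\sigma t}\,dt$. Since $|fX|\leq Bk$, it follows that
\[
k\eta\leq Ky+4Bke^{-y^{2}/(2k)}.
\]
For $y=\sqrt{2k\log(8B/\eta)}$ the last term equals $k\eta/2$. Thus $k\eta\leq2Ky$, which
is the required inequality.
\end{proof}

The next lemma is a relative of the Bernstein inequality for rational functions, see
\cite{LMR}. We give a direct proof.

\begin{lem}\label{lem:rational}
For $a_{1},\dotsc,a_{J}\in\mathbb{C}$, $\gamma_{1},\dotsc,\gamma_{J}\in\mathbb{R}$ and
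$\sigma>0$ we have
\[
\Bigl|\sum_{j=1}^{J}a_{j}\Bigr|\leq J\sup_{\xi\in\mathbb{R}}
\Bigl|\sum_{j=1}^{J}\frac{\sigma a_{j}}{\sigma+i(\xi-\gamma_{j})}\Bigr|.
\]
\end{lem}

\begin{proof}
Let $A=\sum_{j}a_{j}$, $F(s)=\sum_{j}a_{j}/(s-i\gamma_{j})$ and
$\mu=\sup_{\xi}|F(\sigma+i\xi)|$. The function $F$ is holomorphic for $\Re s>0$ and
vanishes at infinity, so $|F(s)|\leq\mu$ for $\Re s\geq\sigma$. Therefore, if
$|\lambda|>\mu$, the polynomial
\[
\Bigl(1-\frac{F(s)}{\lambda}\Bigr)\prod_{j=1}^{J}(s-i\gamma_{j})
=s^{J}-\Bigl(\frac{A}{\lambda}+i\sum_{j=1}^{J}\gamma_{j}\Bigr)s^{J-1}+\dotsb
\]
has all its $J$ roots in the half-plane $\Re s<\sigma$. Adding their real parts gives
$\Re(A/\lambda)<J\sigma$. We choose the argument of $\lambda$ so that $A/\lambda\geq0$
and let $|\lambda|$ decrease to $\mu$. This yields $|A|\leq J\sigma\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recurrence}]
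Let $\Omega=\{\xi\in\mathbb{R}:|m(\xi)|\geq\eta\}$. By Lemma~\ref{lem:chang}, no $d$
elements of $\Omega$ are $2^{d}\sigma$-dissociated. Let $\Xi$ be a maximal
$2^{d}\sigma$-dissociated subset of $\Omega$, possibly empty. It has fewer than $d$
elements. By maximality, every $\omega\in\Omega$ lies within $2^{d}\sigma$ of a
combination of the elements of $\Xi$ with coefficients $0,\pm1$. Hence
\begin{equation}\label{eq:omega}
|e^{i\omega\tau}-1|\leq\sum_{\xi\in\Xi}|e^{i\xi\tau}-1|+2^{d}\sigma|\tau|,
\qquad\omega\in\Omega.
\end{equation}

Put $\Delta=\sigma B/\eta$, so that $2n\Delta\leq1$. Arrange the $\gamma_{j}$ in
non-decreasing order and cut the sequence wherever two consecutive terms differ by more
than $2\Delta$. This splits the indices into clusters. For a cluster $\CC$, let $I_{\CC}$
be the smallest closed interval containing its frequencies. Its length is at most
$2(n-1)\Delta$. Let $A_{\CC}=\sum_{j\in\CC}a_{j}$, and let $m_{\CC}(\xi)$ be the part of
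the sum \eqref{eq:m} with $j\in\CC$. We call $\CC$ \emph{heavy} if
$|A_{\CC}|>2\eta\,\#\CC$, and \emph{light} otherwise.

Suppose that $\CC$ is heavy. Lemma~\ref{lem:rational} provides $\omega\in\mathbb{R}$ with
$|m_{\CC}(\omega)|>2\eta$. At $\xi=\omega$, the absolute values of the terms of
\eqref{eq:m} with $|\gamma_{j}-\omega|>\Delta$ add up to at most $\sigma B/\Delta=\eta$.
Therefore $\omega$ lies within $\Delta$ of $I_{\CC}$. It is then more than $\Delta$ away
from the frequencies of all other clusters, so $|m(\omega)-m_{\CC}(\omega)|\leq\eta$ and
$\omega\in\Omega$. For $j\in\CC$ we have $|\gamma_{j}-\omega|\leq2n\Delta$, and
\eqref{eq:omega} gives
\begin{equation}\label{eq:heavy}
\Bigl|\sum_{j\in\CC}a_{j}(e^{i\gamma_{j}\tau}-1)\Bigr|\leq
\Bigl(\sum_{\xi\in\Xi}|e^{i\xi\tau}-1|+(2^{d}\sigma+2n\Delta)|\tau|\Bigr)
\sum_{j\in\CC}|a_{j}|.
\end{equation}

If $\CC$ is light, we replace all its frequencies by one point of $I_{\CC}$ and get
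\begin{equation}\label{eq:light}
\Bigl|\sum_{j\in\CC}a_{j}(e^{i\gamma_{j}\tau}-1)\Bigr|\leq
2|A_{\CC}|+2n\Delta|\tau|\sum_{j\in\CC}|a_{j}|.
\end{equation}
A cluster with a frequency in $[-T,T]$ has all its frequencies in $[-T-1,T+1]$.
Consequently
\[
\sum_{\CC\text{ light}}|A_{\CC}|\leq2\eta N(T+1)+R(T).
\]
Summing \eqref{eq:heavy} and \eqref{eq:light} over the respective clusters, we arrive at
\eqref{eq:recurrence}.
\end{proof}

\section{The exponential sums attached to a race}\label{sec:race}

From now on $q$ is large and GRH is assumed. We abbreviate $\varphi=\varphi(q)$,
$r=r(q)$ and $\LL=\log q$. Sums over $\chi$ run over the non-principal characters modulo
$q$. The primitive character inducing $\chi$ is denoted by $\chi^{*}$, its conductor by
$q^{*}$, and the non-trivial zeros of $L(s,\chi^{*})$, taken with multiplicity, by
$\rho=\frac12+i\gamma$.

We use the following standard results. By \cite[Theorems 10.17 and 13.7]{MV},
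\begin{equation}\label{eq:standard}
\#\{\rho:|\gamma-y|\leq1\}\ll\log\bigl(q(2+|y|)\bigr),\qquad
\psi(x,\chi^{*})\ll x^{1/2}\log^{2}(qx).
\end{equation}
By \cite[Theorem 12.10]{MV}, for non-integral $x>1$,
\begin{multline}\label{eq:explicit}
\psi(x,\chi^{*})=-\sum_{\rho}\frac{x^{\rho}}{\rho}-\frac12\log(x-1)
-\frac{\chi(-1)}{2}\log(x+1)\\
+\frac{L'}{L}(1,\overline{\chi^{*}})+\log\frac{q^{*}}{2\pi}-C_{0},
\end{multline}
where $C_{0}$ is Euler's constant and the symmetric partial sums converge boundedly on
compact subsets of $(1,\infty)$. Finally, write
$\widehat{g}(\xi)=\int g(u)e^{i\xi u}\,du$. If $g$ is smooth and supported in a compact
subset of $(-\log2,\log2)$, then Weil's explicit formula \cite[Theorem 5.11]{IK} contains
no primes, and it reads
\begin{equation}\label{eq:weil}
\sum_{\rho}\widehat{g}(\gamma)=g(0)\log\frac{q^{*}}{\pi}
+\frac{1}{2\pi}\int_{-\infty}^{\infty}\widehat{g}(\xi)\,
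\Re\frac{\Gamma'}{\Gamma}\Bigl(\frac{2-\chi(-1)}{4}+\frac{i\xi}{2}\Bigr)\,d\xi.
\end{equation}

\begin{lem}\label{lem:logderiv}
We have
\[
\frac{L'}{L}(1,\chi^{*})\ll\LL\qquad\text{and}\qquad
\sum_{\chi}\Bigl|\frac{L'}{L}(1,\chi^{*})\Bigr|\ll\varphi.
\]
\end{lem}

\begin{proof}
Partial summation and \eqref{eq:standard} give
\[
-\frac{L'}{L}(1,\chi^{*})=\sum_{v<q}\frac{\Lambda(v)\chi^{*}(v)}{v}+O(1),
\]
and the first bound follows. If $(v,q)=1$, then $\chi^{*}(v)=\chi(v)$. By orthogonality,
\[
\sum_{\chi}\Bigl|\sum_{v<q}\frac{\Lambda(v)\chi(v)}{v}\Bigr|^{2}
\leq\varphi\sum_{v}\frac{\Lambda(v)^{2}}{v^{2}}\ll\varphi,
\]
so by Cauchy's inequality these $v$ contribute $O(\varphi)$ to the sum in the lemma. If
$p\mid q$, then $\chi^{*}(p)\neq0$ for at most $\varphi/(p-1)$ characters $\chi$. The
powers of such primes therefore contribute at most
$\varphi\sum_{p}(p-1)^{-2}\log p\ll\varphi$.
\end{proof}

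Fix a smooth function $w_{1}\geq0$ supported in $[1,2]$ with integral $1$. For
$0<h\leq\frac14$ put
\[
w(u)=\frac1h\,w_{1}\Bigl(\frac uh\Bigr),\qquad \kappa_{\pm}(u)=e^{u/2}w(\pm u),\qquad
Z_{\pm}(t,\chi)=-\sum_{\rho}\frac{\widehat{\kappa}_{\pm}(\gamma)}{\rho}\,e^{i\gamma t}.
\]
The kernels $\kappa_{\pm}$ are non-negative and supported in $[-\frac12,\frac12]$, and the
last series converges absolutely.

\begin{lem}\label{lem:origin}
There is an absolute constant $h\in(0,\frac14]$ such that for every reduced class
$b\not\equiv1\pmod q$ we have
\[
\Re\sum_{\chi}\bigl(1-\overline{\chi}(b)\bigr)Z_{+}(0,\chi)\leq-3\varphi,\qquad
\Re\sum_{\chi}\bigl(1-\overline{\chi}(b)\bigr)Z_{-}(0,\chi)\geq3\varphi.
\]
\end{lem}

\begin{proof}
In this proof the implied constants do not depend on $h$. For $h\leq u\leq2h$ we have
$\psi(e^{u},\chi^{*})=0$ and $\log(e^{u}-1)=\log h+O(1)$. We put $x=e^{u}$ in
\eqref{eq:explicit} and integrate against $w(u)$. Since
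$\widehat{\kappa}_{\pm}(\gamma)=\int w(\pm u)e^{\rho u}\,du$, the result is
\begin{equation}\label{eq:Zplus}
Z_{+}(0,\chi)=-\frac12\log\frac1h-\log q^{*}-\frac{L'}{L}(1,\overline{\chi^{*}})+O(1).
\end{equation}

Next let $W(u)=\int_{|u|}^{\infty}w(v)\,dv$ and $g(u)=e^{u/2}W(u)$. The function $g$ is
smooth and supported in $[-2h,2h]$, and $g(0)=1$. As $W'(u)=w(-u)-w(u)$, integration by
parts shows that
$\widehat{g}(\gamma)=(\widehat{\kappa}_{+}(\gamma)-\widehat{\kappa}_{-}(\gamma))/\rho$.
Thus the left-hand side of \eqref{eq:weil} equals $Z_{-}(0,\chi)-Z_{+}(0,\chi)$.

To evaluate the right-hand side, write $g(u)=G(u/h)$. Then $G(0)=1$ and
$\widehat{G}(y)\ll(1+|y|)^{-2}$ uniformly in $h$. The real part in \eqref{eq:weil} is
$\log(2+|\xi|)+O(1)$. After the substitution $y=h\xi$ the last term of \eqref{eq:weil}
becomes
\[
\frac{1}{2\pi}\int_{-\infty}^{\infty}\widehat{G}(y)
\Bigl(\log\frac1h+\log(2h+|y|)+O(1)\Bigr)\,dy=\log\frac1h+O(1).
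\]
Adding \eqref{eq:weil} to \eqref{eq:Zplus}, we see that the conductor cancels:
\begin{equation}\label{eq:Zminus}
Z_{-}(0,\chi)=\frac12\log\frac1h-\frac{L'}{L}(1,\overline{\chi^{*}})+O(1).
\end{equation}

The numbers $1-\overline{\chi}(b)$ have non-negative real parts and moduli at most $2$,
and their sum is $\varphi$. By \eqref{eq:Zplus}, \eqref{eq:Zminus} and
Lemma~\ref{lem:logderiv}, the first quantity in the statement is at most
$-\frac12\varphi\log(1/h)+O(\varphi)$, and the second equals
$\frac12\varphi\log(1/h)+O(\varphi)$. It remains to take $h$ small enough.
\end{proof}

We keep this value of $h$ for the rest of the paper. Given distinct reduced classes
$a,b$, put
\[
D(x)=\varphi\cdot\bigl(\pi(x;q,a)-\pi(x;q,b)\bigr),\qquad
c(\chi)=\overline{\chi}(a)-\overline{\chi}(b),
\]
and
\[
f_{\pm}(t)=-\sum_{\chi}c(\chi)\sum_{|\gamma|\leq q}
\frac{\widehat{\kappa}_{\pm}(\gamma)}{\rho}\,e^{i\gamma t}.
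\]
Each $f_{\pm}$ has the form \eqref{eq:f}, with one term for every pair $(\chi,\rho)$ with
$|\gamma|\leq q$. It is real-valued, because the terms belonging to $(\chi,\rho)$ and
$(\overline{\chi},\overline{\rho})$ are conjugate. The coefficients satisfy
$a_{j}\ll_{A}(1+|\gamma_{j}|)^{-A}$ for every $A>0$. Hence, by \eqref{eq:standard}, there
is an absolute constant $C_{1}\geq1$ such that for both sums and for $1\leq T\leq q$,
\begin{equation}\label{eq:sizes}
\begin{gathered}
n\leq q^{3},\qquad\sum_{j}|a_{j}|\leq B:=C_{1}\varphi\LL,\\
N(T+1)\leq C_{1}\varphi T\LL,\qquad R(T)\ll_{A}\varphi\LL T^{-A}.
\end{gathered}
\end{equation}
For the same reason,
\begin{equation}\label{eq:truncation}
f_{\pm}(t)=\sum_{\chi}c(\chi)Z_{\pm}(t,\chi)+O(1),\qquad t\in\mathbb{R}.
\end{equation}
Note that $q\leq B\leq q^{2}$ for large $q$.

\begin{lem}\label{lem:link}
For $t\geq2q^{2}$ we have
\[
\int_{-1/2}^{1/2}(t+u)e^{-(t+u)/2}D(e^{t+u})\,\kappa_{\pm}(u)\,du=f_{\pm}(t)+O(r).
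\]
\end{lem}

\begin{proof}
Let $\log x\geq q^{2}$. The primes $p$ with $p^{2}\equiv a$ or $b\pmod q$ lie in at most
$2r$ residue classes. By the Brun--Titchmarsh inequality there are
$O(rx^{1/2}/(\varphi\log x))$ of them up to $x^{1/2}$. Higher prime powers, and powers of
the primes dividing $q$, contribute $O(x^{1/3})$ to each inner sum below. By orthogonality,
\[
D(x)=\sum_{\chi}c(\chi)\sum_{2\leq v\leq x}\frac{\Lambda(v)\chi^{*}(v)}{\log v}
+O\Bigl(\frac{rx^{1/2}}{\log x}+\varphi x^{1/3}\Bigr).
\]
Integrating \eqref{eq:explicit} and using \eqref{eq:standard} and
Lemma~\ref{lem:logderiv}, we find that $\int_{2}^{y}\psi(v,\chi^{*})\,dv\ll y^{3/2}\LL$
for $y\geq2$. Partial summation, followed by an integration by parts, shows that the inner
sum equals
\[
\frac{\psi(x,\chi^{*})}{\log x}+\int_{2}^{x}\frac{\psi(y,\chi^{*})}{y\log^{2}y}\,dy
=\frac{\psi(x,\chi^{*})}{\log x}+O\Bigl(\frac{x^{1/2}\LL}{\log^{2}x}\Bigr).
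\]
Since $\log x\geq q^{2}$, we conclude that
\[
x^{-1/2}(\log x)D(x)=x^{-1/2}\sum_{\chi}c(\chi)\psi(x,\chi^{*})+O(r).
\]
Now we insert \eqref{eq:explicit}, put $x=e^{t+u}$ and integrate against
$\kappa_{\pm}(u)$. The zeros give $\sum_{\chi}c(\chi)Z_{\pm}(t,\chi)$, and the other terms
of \eqref{eq:explicit} give $O(\varphi(t+\LL)e^{-t/2})=O(1)$. The lemma follows from
\eqref{eq:truncation}.
\end{proof}

\begin{lem}\label{lem:mean}
Let $0<\delta\leq1$ and $0<\sigma\leq\delta q^{-5}$. If $S(q;a,b)>\exp(\sigma^{-2})$,
then
\[
M_{\sigma}(|f_{\pm}|)\leq C_{2}\bigl(r+\nu(q,\delta)\bigr),
\]
where $C_{2}\geq1$ is an absolute constant.
\end{lem}

\begin{proof}
Let $f$ be either of $f_{\pm}$. Interchanging $a$ and $b$ changes the signs of $D$ and
$f$, so we may suppose that $D(x)\leq0$ for all $x\leq\exp(\sigma^{-2})$. By
Lemma~\ref{lem:link}, $\max(f(t),0)\ll r$ for $2q^{2}\leq t\leq\sigma^{-2}-1$. The
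remaining $t\geq0$ have measure at most $2q^{2}\sigma+e^{\sigma-1/\sigma}\ll q^{-3}$ with
respect to $\sigma e^{-\sigma t}\,dt$, and $|f|\leq B\leq q^{2}$. Therefore
$M_{\sigma}(\max(f,0))\ll r$. Moreover, by \eqref{eq:m},
\[
|M_{\sigma}(f)|\leq\sum_{|\gamma_{j}|\leq\delta}|a_{j}|+\frac{\sigma B}{\delta}
\ll\nu(q,\delta)+1.
\]
The identity $|f|=2\max(f,0)-f$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We use the notation of Section~\ref{sec:race} with $a=1$. By Lemma~\ref{lem:origin} and
\eqref{eq:truncation} we have $f_{+}(0)\leq-2\varphi$ and $f_{-}(0)\geq2\varphi$. Suppose
that for each of the two functions $f=f_{\pm}$ there is a number $\tau$ with
\begin{equation}\label{eq:goal}
2q^{2}\leq\tau\leq Y,\qquad|f(\tau)-f(0)|\leq\varphi.
\end{equation}
Since $r=o(\varphi)$, the integral in Lemma~\ref{lem:link} is then negative in one case
and positive in the other. As $\kappa_{\pm}\geq0$, this implies
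\begin{equation}\label{eq:conclusion}
S(q;1,b)\leq e^{Y+1}.
\end{equation}

We shall find $\tau$ by Dirichlet's theorem in the following form. Given at most $d$ real
numbers $\xi$ and an integer $Q\geq2$, there is an integer multiple $\tau$ of $2q^{2}$
such that
\begin{equation}\label{eq:dirichlet}
2q^{2}\leq\tau\leq2q^{2}Q^{d},\qquad|e^{i\xi\tau}-1|\leq\frac{2\pi}{Q}
\quad\text{for each }\xi.
\end{equation}
Put $T=\LL^{\varepsilon/4}$. By \eqref{eq:sizes} with $A=8/\varepsilon$ we have, for
$q\geq q_{0}(\varepsilon)$,
\begin{equation}\label{eq:tail}
R(T)\leq\varphi/8.
\end{equation}

\subsection*{Proof of \eqref{eq:second-bound}}
Apply \eqref{eq:dirichlet} to all the frequencies in $[-T,T]$, with
$Q=\lceil16\pi B/\varphi\rceil\ll\LL$. Then
\[
|f(\tau)-f(0)|\leq\frac{2\pi B}{Q}+2R(T)\leq\varphi,
\]
so \eqref{eq:goal} holds with $Y=2q^{2}Q^{N(T)}$. By \eqref{eq:conclusion} and
\eqref{eq:sizes},
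\[
\log\log S(q;1,b)\ll\varphi\LL^{1+\varepsilon/4}\log\LL,
\]
which gives \eqref{eq:second-bound} for $q\geq q_{0}(\varepsilon)$.

\subsection*{Proof of \eqref{eq:first-bound}}
Set
\[
\delta=e^{-\LL^{3}},\qquad K=C_{2}(r+\nu),\qquad\eta=\frac{1}{16C_{1}T\LL}.
\]
Let $d$ be the least integer greater than $8(K/\eta)^{2}\log(8B/\eta)$, and put
\[
Q=\lceil16\pi Bd/\varphi\rceil,\qquad\sigma=Q^{-3d}.
\]
Since $q\leq B\leq q^{2}$, we have
\[
2\LL^{3}\leq d\ll(r+\nu)^{2}\LL^{3+\varepsilon/2},\qquad3\leq Q\ll d\LL.
\]
In particular $Q^{d}\geq e^{2\LL^{3}}$, so $\sigma\leq\delta q^{-5}$ and
$2n\sigma B\leq\eta\leq B$. Moreover
\[
\log(\sigma^{-2})=6d\log Q\ll_{\varepsilon}(r+\nu)^{2+\varepsilon}\LL^{3+3\varepsilon/4}.
\]
It is therefore enough to show that $S(q;1,b)\leq\exp(\sigma^{-2})$.

Assume the contrary, and let $f$ be either of $f_{\pm}$. Lemma~\ref{lem:mean} gives
$M_{\sigma}(|f|)\leq K$, so Proposition~\ref{prop:recurrence} applies. Let $\Xi$ be the
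set it provides, and choose $\tau$ satisfying \eqref{eq:dirichlet} for all $\xi\in\Xi$.
By \eqref{eq:sizes}, \eqref{eq:tail} and the choice of $Q$, the first three terms on the
right of \eqref{eq:recurrence} are at most $\varphi/4$, $\varphi/4$ and $\varphi/8$,
respectively. The fourth term satisfies
\[
B\sigma\tau\Bigl(2^{d}+\frac{2nB}{\eta}\Bigr)
\leq2q^{4}Q^{-2d}\bigl(2^{d}+q^{6}\bigr)\leq1.
\]
Thus \eqref{eq:goal} holds for both functions with $Y=2q^{2}Q^{d}$. As
$Y+1\leq\sigma^{-2}$, the bound \eqref{eq:conclusion} contradicts our assumption.\qed

\section{Proof of Theorem~\ref{thm:general}}

Put $\sigma=2^{-k}q^{-5}\delta$. Then $\log(\sigma^{-2})\ll r^{2}\LL+\log(1/\delta)$, so
it suffices to show that $S(q;a,b)\leq\exp(\sigma^{-2})$. If this fails, then
$M_{\sigma}(|f_{+}|)\leq C_{2}r$ by Lemma~\ref{lem:mean}.

For $|\xi|\leq1$ we have $\Re\,\widehat{\kappa}_{+}(\xi)\geq\cos\frac12$ and
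$|\frac12+i\xi|\leq\sqrt5/2$. Hence the term of $f_{+}$ with frequency $\xi_{l}$ has a
coefficient of modulus at least $3/4$. All the other frequencies are at distance at least
$\delta$ from $\xi_{l}$. Formula \eqref{eq:m} for $f_{+}$ therefore gives
\[
|m(\xi_{l})|\geq\frac34-\frac{\sigma B}{\delta}\geq\frac12,\qquad l=1,\dotsc,k.
\]
The numbers $\xi_{l}$ are $2^{k}\sigma$-dissociated, because $2^{k}\sigma\leq\delta$. By
Lemma~\ref{lem:chang} with $\eta=\frac12$,
\[
k\leq32C_{2}^{2}r^{2}\log(16B)\leq96C_{2}^{2}r^{2}\LL.
\]
This is a contradiction if we take $C=100C_{2}^{2}$.\qed

\end{document}
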